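\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathscr U}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\rightharpoonup}
\allowdisplaybreaks

\begin{document}

\title[Post-Lie-Rinehart algebras and free modules]{Post-Lie-Rinehart algebras, free modules and weak post-Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Busnot Laurent, Li and Sheng that the universal enveloping algebra of a post-Lie-Rinehart algebra is a weak post-Hopf algebroid. We show directly that this algebra is the free module on one generator over the sub-adjacent Lie-Rinehart algebra. The existence half of this universal property constructs the extended product, and the uniqueness half gives its axioms. The proof uses neither the Oudom-Guin theorem nor a Poincar\'e-Birkhoff-Witt theorem, and it works over any commutative ground ring. As a byproduct, we identify the Grossman-Larson bialgebroid without any projectivity assumption.
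\end{abstract}

\subjclass[2020]{17B35, 16T05, 17B38}
\keywords{post-Lie-Rinehart algebra, post-Hopf algebroid, universal enveloping algebra, flat connection}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of \cite[Theorem~3.20]{BLS}. That theorem extends the product $\rhd$ of a post-Lie-Rinehart algebra $L$ over $R$ to the enveloping algebra $\uu_R(L)$, and asserts that the result is a weak post-Hopf algebroid.

\subsection{Post-Lie algebras and the Oudom-Guin construction}

Oudom and Guin \cite{OG} extended a pre-Lie product to the symmetric algebra by a recursion. Ebrahimi-Fard, Lundervold and Munthe-Kaas \cite{ELM} did the same for the enveloping algebra of a post-Lie algebra; see also \cite{Fo}. The identities satisfied by the extended product became the axioms of a post-Hopf algebra in \cite{LST}. The usual proof establishes these identities one at a time, by inductions on the length of words, and checks that the product descends from the tensor algebra in each of its two arguments. A compact account is given in \cite[Section~2]{AEMM}.

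In differential geometry, the same recursion defines higher covariant derivatives. Their tensoriality and the Ricci identity are classical, and their composition and Leibniz formulas were studied by Gavrilov \cite{Ga1,Ga2}. Al-Kaabi, Ebrahimi-Fard, Manchon and Munthe-Kaas \cite{AEMM} related the two subjects, and obtained the extended product on the tensor algebra of vector fields over the ring of smooth functions.

\subsection{Post-Lie-Rinehart algebras and post-Hopf algebroids}

Post-Lie-Rinehart algebras are the algebraic form of the post-Lie algebroids of \cite{ML}. For recent work on them in terms of planar aromatic trees, see \cite{Ra,BMV}. Busnot Laurent, Li and Sheng \cite{BLS} introduced weak post-Hopf algebroids to describe their enveloping algebras, and theirs is the only proof of the general theorem that we know.

That proof takes the post-Hopf algebra $\uu(L)$ over the ground field as given. It writes $\uu_R(L)$ as $R\oplus\bar\uu(L)/\mathscr J$, where $\bar\uu(L)$ is the augmentation ideal and $\mathscr J$ imposes $R$-bilinearity. Several inductions then show that $\uu(L)$ acts on $R$, that $\bar\uu(L)\rhd\mathscr J\subseteq\mathscr J$, that $\mathscr J\rhd R=0$ and that $\mathscr J\rhd\bar\uu(L)\subseteq\mathscr J$. Finally, the cases of the axioms that involve elements of $R$ are verified.

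\subsection{Main results and outline of the paper}

We replace all these steps, including the case of a ground field, by one universal property. For $x\in L$, let $D_x$ be the derivation of $\uu_R(L)$ extending $x\rhd-$, and put $M_xX=xX+D_xX$. The operators $M_x$ make $\uu_R(L)$ the free module on the generator $1$ over the sub-adjacent Lie-Rinehart algebra (Proposition~\ref{prop:free}). We then \emph{define} $X\mapsto X\rhd Y$ as the unique $R$-linear map that sends $1$ to $Y$ and intertwines $M$ with $D$. The argument $Y$ lies in $\uu_R(L)$ from the start, so the extended product has to descend in one argument only. The axioms need no induction, since two module homomorphisms out of a free module agree once they agree on the generator.

The ingredients have earlier sources. The recursion is that of \cite{OG,ELM}, and the cancellation that makes it $R$-linear is the usual proof of tensoriality; compare \cite{AEMM}. Over a field, the representation $M$ and the isomorphism $u\mapsto u\cdot1$ are used by Mencattini, Quesney and Silva \cite{MQS,MQ}, so Proposition~\ref{prop:free} is known in that setting. Our contribution is to prove the universal property first, directly over $R$, and to deduce the whole theorem from it.

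Section~\ref{sec:modules} contains the definitions and the universal property. In Section~\ref{sec:main}, we prove the theorem of \cite{BLS} (Theorem~\ref{thm:main}). The only outside fact used in these two sections is the standard Hopf algebra structure of the enveloping algebra of a Lie algebra. Section~\ref{sec:app}, which is not needed for the theorem, identifies the Grossman-Larson bialgebroid and recovers its antipode in the action case.

\medskip
\noindent{\bf Convention.}
Throughout, $\bk$ is a commutative unital ring and $R$ is a commutative unital $\bk$-algebra. This includes the setting of \cite{BLS}, where $\bk$ is an algebraically closed field of characteristic $0$. All maps are $\bk$-linear, and we write $\Delta(X)=X_1\otimes_RX_2$.

\section{Modules over the sub-adjacent Lie-Rinehart algebra}\label{sec:modules}

In this section, we put two module structures on $\uu_R(L)$ and show that one of them is free.

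\subsection{Post-Lie-Rinehart algebras and their modules}

\begin{defn}[\cite{BLS}]
A {\bf post-Lie-Rinehart algebra} is a Lie algebra $(L,[-,-])$ over $R$, with a $\bk$-bilinear product $\rhd$ on $L$ and an $R$-linear {\bf anchor} $\rho:L\to\Der_\bk(R)$, subject to the following conditions. Writing $x(f)=\rho(x)(f)$ and $[x,y]_\rhd=x\rhd y-y\rhd x+[x,y]$, we require
\begin{gather}
x\rhd[y,z]=[x\rhd y,z]+[y,x\rhd z],\label{eq:PL1}\\
[x,y]_\rhd\rhd z=x\rhd(y\rhd z)-y\rhd(x\rhd z),\qquad \rho([x,y]_\rhd)=[\rho(x),\rho(y)],\label{eq:PL2}\\
(fx)\rhd y=f(x\rhd y),\qquad x\rhd(fy)=x(f)y+f(x\rhd y)\label{eq:PL3}
\end{gather}
for all $f\in R$ and $x,y,z\in L$.
\end{defn}

We fix such an $L$. With the bracket $[-,-]_\rhd$ and the anchor $\rho$, it is called the {\bf sub-adjacent Lie-Rinehart algebra} $L_\rhd$. Its modules, or flat connections, are defined as usual \cite{Ri}.

\begin{defn}
An {\bf $L_\rhd$-module} is an $R$-module $E$ with a $\bk$-bilinear map $L\times E\to E$, $(x,e)\mapsto\nabla_xe$, such that
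\begin{equation}\label{eq:module}
\nabla_{fx}=f\nabla_x,\qquad \nabla_x(fe)=x(f)e+f\nabla_xe,\qquad [\nabla_x,\nabla_y]=\nabla_{[x,y]_\rhd}.
\end{equation}
A {\bf morphism} is an $R$-linear map between $L_\rhd$-modules that commutes with every $\nabla_x$.
\end{defn}

\begin{exam}\label{ex:modules}
By \eqref{eq:PL2} and \eqref{eq:PL3}, $R$ and $L$ are $L_\rhd$-modules, with $\nabla_xf=x(f)$ and $\nabla_xy=x\rhd y$. If $E$ and $E'$ are $L_\rhd$-modules, then so is $E\otimes_RE'$, with
\[
\nabla_x(e\otimes_Re')=\nabla_xe\otimes_Re'+e\otimes_R\nabla_xe'.
\]
Indeed, multiplying either $e$ or $e'$ by $f$ multiplies the right-hand side by $f$ and adds $x(f)e\otimes_Re'$. Hence $\nabla_x$ is well defined and satisfies the second condition in \eqref{eq:module}. The first condition is clear. The third holds because the mixed terms of $\nabla_x\nabla_y(e\otimes_Re')$ have a sum that is symmetric in $x$ and $y$. A tensor product of morphisms is clearly a morphism.
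\end{exam}

\subsection{Two module structures on the universal enveloping algebra}

Let $T=\bigoplus_{n\geq0}T_n$ be the tensor algebra of $L$ over $R$, so that $T_0=R$ and $T_{n+1}=L\otimes_RT_n$. Let $I$ be the ideal generated by the elements
\[
c(y,z)=yz-zy-[y,z],\qquad y,z\in L.
\]
The {\bf universal enveloping algebra} is $H=\uu_R(L)=T/I$. It is a cocommutative Hopf algebra over $R$, with product $m$ and unit $\iota:R\to H$, in which
\[
\Delta(x)=x\otimes_R1+1\otimes_Rx,\qquad\varepsilon(x)=0,\qquad S(x)=-x,\qquad x\in L.
\]
Elements of $R$ and $L$ share their names with their images in $H$. We never need $L\to H$ to be injective.

By Example~\ref{ex:modules}, each $T_n$ is an $L_\rhd$-module, and hence so is $T$. We denote its operators by $D_x$. By construction, $D_x$ is a degree-preserving derivation of $T$ with $D_xf=x(f)$ and $D_xy=x\rhd y$. Put
\[
M_xX=xX+D_xX,\qquad X\in T.
\]
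Since $R$ is central in $T$, the operators $M_x$ satisfy the first two conditions in \eqref{eq:module}. Antisymmetrizing
\[
M_xM_yX=(xy+x\rhd y)X+(xD_yX+yD_xX)+D_xD_yX
\]
in $x$ and $y$, we find that their curvature is the defining relation of $H$:
\begin{equation}\label{eq:curv}
\big([M_x,M_y]-M_{[x,y]_\rhd}\big)X=c(x,y)X.
\end{equation}

Write $I=\sum_{n\geq0}I_n$, where $I_n$ is spanned by the elements $Wc(y,z)X$ with $W\in T_n$ and $X\in T$. By \eqref{eq:PL1},
\[
D_xc(y,z)=c(x\rhd y,z)+c(y,x\rhd z),
\]
so $D_xI_n\subseteq I_n$. Thus $D_x$ and $M_x$ descend to $H$, where the right-hand side of \eqref{eq:curv} vanishes. We obtain two $L_\rhd$-modules with the same underlying $R$-module, which we denote by
\[
H=(\uu_R(L),D),\qquad F=(\uu_R(L),M).
\]

\begin{lemma}\label{lem:maps}
The following maps are morphisms:
\begin{align*}
m&:H\otimes_RH\to H, & \Delta&:H\to H\otimes_RH, & \iota\varepsilon&:H\to H,\\
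m&:F\otimes_RH\to F, & \Delta&:F\to F\otimes_RF, & \iota\varepsilon&:F\to H.
\end{align*}
\end{lemma}

\begin{proof}
In the first row, the claim for $m$ says that $D_x$ is a derivation. Then $x$ also acts on the algebra $H\otimes_RH$ by a derivation. As $\Delta$ and $\iota\varepsilon$ are algebra homomorphisms, it suffices to check that they commute with the action of $x$ on the generators $f\in R$ and $y\in L$. This is immediate from $D_xf\in R$, $D_xy\in L$ and $D_x1=0$.

The second row follows by adding to the identities of the first row, respectively,
\[
x(XY)=(xX)Y,\qquad\Delta(xX)=(x\otimes_R1+1\otimes_Rx)\Delta(X),\qquad\iota\varepsilon(xX)=0.\qedhere
\]
\end{proof}

\subsection{The free module on one generator}

\begin{prop}\label{prop:free}
For every $L_\rhd$-module $E$ and every $e\in E$, there is a unique morphism $\varphi_e:F\to E$ with $\varphi_e(1)=e$.
\end{prop}

\begin{proof}
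Such a morphism is the same as an $R$-linear map $\varphi:T\to E$ that vanishes on $I$ and satisfies $\varphi(1)=e$ and $\varphi M_x=\nabla_x\varphi$. The last condition reads
\begin{equation}\label{eq:rec}
\varphi(xX)=\nabla_x\varphi(X)-\varphi(D_xX).
\end{equation}
On $T_0$ we must set $\varphi(f)=fe$. Suppose that $\varphi$ is defined and $R$-linear on $T_n$. For $X\in T_n$, the right-hand side of \eqref{eq:rec} is $R$-linear in $x$. It is also $R$-linear in $X$, because the two terms $x(f)\varphi(X)$ that appear on replacing $X$ by $fX$ cancel. So it defines an $R$-linear map on $T_{n+1}=L\otimes_RT_n$. Hence exactly one $R$-linear map $\varphi:T\to E$ satisfies $\varphi(1)=e$ and \eqref{eq:rec}.

It remains to show that $\varphi(I)=0$. By \eqref{eq:curv} and \eqref{eq:module},
\[
\varphi(c(x,y)X)=\big([\nabla_x,\nabla_y]-\nabla_{[x,y]_\rhd}\big)\varphi(X)=0,
\]
so $\varphi(I_0)=0$. If $\varphi(I_n)=0$, then \eqref{eq:rec} and $D_xI_n\subseteq I_n$ give $\varphi(I_{n+1})=0$.
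\end{proof}

For $X\in\uu_R(L)$ and $e\in E$, we write
\[
X\act e=\varphi_e(X).
\]
This is $R$-linear in $X$. It is $\bk$-linear in $e$ by uniqueness, since $\bk$-linear combinations of morphisms are morphisms.

\begin{coro}\label{coro:rules}
Let $E$ and $E'$ be $L_\rhd$-modules, and let $e\in E$, $e'\in E'$ and $X\in\uu_R(L)$. Then
\begin{align}
\psi(X\act e)&=X\act\psi(e)\quad\text{for every morphism }\psi:E\to E',\label{eq:nat}\\
X\act(e\otimes_Re')&=(X_1\act e)\otimes_R(X_2\act e').\label{eq:tens}
\end{align}
\end{coro}

\begin{proof}
The maps $\psi\varphi_e$ and $(\varphi_e\otimes_R\varphi_{e'})\Delta$ are morphisms out of $F$, the second by Lemma~\ref{lem:maps}. They send $1$ to $\psi(e)$ and $e\otimes_Re'$, so they equal $\varphi_{\psi(e)}$ and $\varphi_{e\otimes_Re'}$.
\end{proof}

\section{The universal enveloping algebra as a weak post-Hopf algebroid}\label{sec:main}

In this section, we recall the axioms to be proved and read them off from Corollary~\ref{coro:rules}.

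\begin{defn}[{\cite[Definition~2.11]{BLS}}]
A {\bf weak post-Hopf algebroid} over $R$ is a cocommutative Hopf algebra $H$ over $R$ with a $\bk$-bilinear product $\rhd$ satisfying
\begin{align}
\Delta(X\rhd Y)&=(X_1\rhd Y_1)\otimes_R(X_2\rhd Y_2),\label{A1}\\
X\rhd1&=\iota\varepsilon(X),\label{A2}\\
1\rhd X&=X,\label{A3}\\
\iota\varepsilon(X\rhd Y)&=X\rhd\iota\varepsilon(Y),\label{A4}\\
(fX)\rhd Y&=f(X\rhd Y),\label{A5}\\
X\rhd(YZ)&=(X_1\rhd Y)(X_2\rhd Z),\label{A6}\\
X\rhd(Y\rhd Z)&=\big(X_1(X_2\rhd Y)\big)\rhd Z\label{A7}
\end{align}
for all $f\in R$ and $X,Y,Z\in H$.
\end{defn}

\begin{theorem}[{\cite[Theorem~3.20]{BLS}}]\label{thm:main}
Let $L$ be a post-Lie-Rinehart algebra over $R$. Its product extends uniquely to a $\bk$-bilinear product $\rhd$ on $\uu_R(L)$ such that
\begin{gather}
f\rhd X=fX,\qquad x\rhd f=x(f),\qquad x\rhd(yX)=(x\rhd y)X+y(x\rhd X),\label{eq:ext1}\\
(xX)\rhd Y=x\rhd(X\rhd Y)-(x\rhd X)\rhd Y\label{eq:ext2}
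\end{gather}
for all $f\in R$, $x,y\in L$ and $X,Y\in\uu_R(L)$. With this product, $(\uu_R(L),\Delta,\varepsilon,S,\iota,\rhd)$ is a weak post-Hopf algebroid over $R$.
\end{theorem}

\begin{proof}
Take $E=H$ in Proposition~\ref{prop:free}, and define
\[
X\rhd Y=X\act Y=\varphi_Y(X).
\]
Eqs.~\eqref{A3} and \eqref{A5} hold by definition. Eq.~\eqref{eq:rec} with $X=1$ gives $x\rhd Y=D_xY$. Hence \eqref{eq:ext1} holds, and \eqref{eq:ext2} is \eqref{eq:rec}. Conversely, \eqref{eq:ext1} forces $f\rhd Y=fY$ and $x\rhd Y=D_xY$, and then \eqref{eq:ext2} determines $-\rhd Y$ on the image of $T_{n+1}$ from its values on the image of $T_n$. So the extension is unique.

The five remaining axioms come from the morphisms of Lemma~\ref{lem:maps}.
\begin{itemize}
\item The morphism $\iota\varepsilon:F\to H$ sends $1$ to $1$, so it equals $\varphi_1$. This is \eqref{A2}.
\item Eq.~\eqref{eq:nat} for $\iota\varepsilon:H\to H$ is \eqref{A4}.
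\item Eq.~\eqref{eq:nat} for $\Delta:H\to H\otimes_RH$ gives $\Delta(X\rhd Y)=X\act(Y_1\otimes_RY_2)$. By \eqref{eq:tens}, this is \eqref{A1}.
\item Eq.~\eqref{eq:nat} for $m:H\otimes_RH\to H$ gives $X\rhd(YZ)=m\big(X\act(Y\otimes_RZ)\big)$. By \eqref{eq:tens}, this is \eqref{A6}.
\item In the module $F$ we have $X\act1=X$, since $\id_F$ is a morphism. So \eqref{eq:tens} gives
\begin{equation}\label{eq:mixed}
X\act(1\otimes_RY)=X_1\otimes_R(X_2\rhd Y)\quad\text{in }F\otimes_RH.
\end{equation}
Apply the morphism $\varphi_Zm:F\otimes_RH\to H$, which sends $A\otimes_RB$ to $(AB)\rhd Z$. By \eqref{eq:nat}, the left-hand side becomes $X\rhd(Y\rhd Z)$. The right-hand side becomes $\big(X_1(X_2\rhd Y)\big)\rhd Z$. This is \eqref{A7}.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The product $\rhd$ is not $R$-linear in its second argument. One therefore needs to know that the right-hand side of \eqref{A1} does not depend on the representative of $\Delta(Y)\in H\otimes_RH$. This is also contained in \eqref{eq:tens}.
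\end{remark}

\section{Applications to the Grossman-Larson bialgebroid}\label{sec:app}

In this section, we draw two consequences for the {\bf Grossman-Larson product}
\[
X*Y=X_1(X_2\rhd Y),\qquad X,Y\in\uu_R(L).
\]

Let $V$ be the enveloping algebra of the Lie-Rinehart algebra $L_\rhd$ \cite{Ri,MM}. It is generated by the $\bk$-algebra $R$ and the Lie $\bk$-algebra $L_\rhd$, with the relations $f\cdot x=fx$ and $x\cdot f-f\cdot x=x(f)$. Thus left $V$-modules are exactly $L_\rhd$-modules. The coproduct and counit of $V$ are the morphisms $V\to V\otimes_RV$ and $V\to R$ that send $1$ to $1\otimes_R1$ and to $1$.

When $R=\bk$ is a field of characteristic $0$, the next statement is the isomorphism of \cite{OG,ELM}. For pre-Lie algebras over a commutative ring, see \cite{Sc}.

\begin{coro}\label{coro:OG}
The map $\Phi:V\to F$, $u\mapsto u\cdot1$, is an algebra isomorphism from $V$ to $(\uu_R(L),*)$. It is $R$-linear and preserves coproducts and counits.
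\end{coro}

\begin{proof}
Both $V$ and $F$ are free $L_\rhd$-modules on the generator $1$, so $\Phi$ is an isomorphism of modules. Applying $m:F\otimes_RH\to F$ to \eqref{eq:mixed} gives $X\act Y=X*Y$ for $Y\in F$. Hence, with $\varphi_{\Phi(v)}:F\to F$,
\[
\Phi(u)*\Phi(v)=\varphi_{\Phi(v)}(u\cdot1)=u\cdot\Phi(v)=\Phi(uv).
\]
Finally, $\Delta\Phi$ and $(\Phi\otimes_R\Phi)\Delta$ are morphisms out of $V$ that agree at $1$, and so are $\varepsilon\Phi$ and $\varepsilon$.
\end{proof}

A weak post-Hopf algebroid is a {\bf post-Hopf algebroid} \cite[Definition~2.16]{BLS} if the product $*$ admits an anti-automorphism $\theta$ with
\begin{equation}\label{eq:theta}
\Delta\theta(X)=\theta(X_1)\otimes_R\theta(X_2),\quad X_1*\theta(X_2)=\iota\varepsilon(X),\quad\theta(X_1)*X_2=\iota\varepsilon\theta(X).
\end{equation}
In \cite{BLS}, such a map is obtained on $\uu_R(L)$ when $L$ is an {\bf action post-Lie-Rinehart algebra}. This means that $L=R\otimes_\bk\g$ for a post-Lie $\bk$-algebra $\g$ with a Lie algebra homomorphism $\g_\rhd\to\Der_\bk(R)$, where the bracket and anchor are extended $R$-linearly and $\rhd$ is extended by \eqref{eq:PL3}. In this case $\uu_R(L)=R\otimes_\bk\uu(\g)$. Since $\theta$ is not $R$-linear, \eqref{eq:theta} is read with the representative $fa_1\otimes a_2$ of $\Delta(fa)$, for $f\in R$ and $a\in\uu(\g)$.

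\begin{coro}[{cf.\ \cite[Corollary~3.22]{BLS}}]
If $L=R\otimes_\bk\g$ is an action post-Lie-Rinehart algebra, then $\uu_R(L)$ is a post-Hopf algebroid.
\end{coro}

\begin{proof}
Here $V$ is generated by the algebra $R$ and the Lie algebra $\g_\rhd$, subject only to $x\cdot f-f\cdot x=x(f)$. So it has an anti-involution that fixes $R$ and sends $x\in\g$ to $-x$. Transport it by $\Phi$ to an anti-involution $\theta$ of $(\uu_R(L),*)$.

By Corollary~\ref{coro:OG} with $R=\bk$, $(\uu(\g),*)\cong\uu(\g_\rhd)$ is a cocommutative Hopf algebra. Let $S_\rhd$ be its antipode. The map $a\mapsto1\otimes a$ preserves $\rhd$ by \eqref{eq:ext1} and \eqref{eq:ext2}, so it preserves $*$. Since $fa=f*a$, and $\uu_R(L)\rhd R\subseteq R$ by \eqref{A4}, we get
\[
\theta(fa)=S_\rhd(a)*f=(S_\rhd(a_1)\rhd f)\,S_\rhd(a_2).
\]
Applying $\Delta$ gives the first identity in \eqref{eq:theta}. The other two are
\begin{align*}
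(fa_1)*\theta(a_2)&=f\,\big(a_1*S_\rhd(a_2)\big)=\iota\varepsilon(fa),\\
\theta(fa_1)*a_2&=(S_\rhd(a_1)\rhd f)\big(S_\rhd(a_2)*a_3\big)=S_\rhd(a)\rhd f=\iota\varepsilon\theta(fa).\qedhere
\end{align*}
\end{proof}

\end{document}
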